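# The electron–quasiparticle overlap of the Hubbard chain at arbitrary repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the overlap $Z_\sigma$ between an added electron and the quasiparticle of the Hubbard chain directly from the Bethe wave functions. The calculation covers every $U>0$, electron and spin densities $0<m<n<1$, and both spin projections. We prove that on a ring of $L$ sites $L^{\nu_\sigma}Z_\sigma$ converges, where $\nu_\sigma>0$ is the exponent predicted by conformal field theory. We obtain the limit in closed form, in terms of Barnes functions and two Fredholm determinants. It is nonzero, except possibly at isolated values of the spin Fermi rapidity. The low-energy pseudoparticle–pseudohole states receive weights of the same order in $L$, which we also determine.

## I. INTRODUCTION

An electron added at the Fermi surface of a three-dimensional metal leaves the system in its new ground state with finite probability. In one dimension this probability is expected to vanish. Carmelo and Castro Neto [1] defined the quasiparticle of the Hubbard chain as the transition between two ground states that differ by one electron. Its overlap with the electron is

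$$Z_\sigma=|\langle 0;f|c^\dagger_{k_{F\sigma},\sigma}|0;i\rangle|^2 .\tag{1}$$

They compared a Lehmann sum with the asymptotics of conformal field theory [2] and argued that $Z_\sigma$ vanishes as a power $1+\varsigma_\sigma$ of the excitation energy. The amplitude was left undetermined.

Since then, anomalous power laws have been proved at small $U$ by the renormalization group [3]. At $U=\infty$ the factorized wave function gives the charge part of the overlap [4]. The case of a single reversed spin has been treated by determinants [5]. At finite $U$ and finite densities, the prefactors proposed in Ref. [6] rest on Slater determinants of pseudofermions rather than on the Bethe wave functions.

Exponents and amplitudes have been derived microscopically for the Bose gas and the XXZ chain [7–9]. For nested models, Kozlowski and Ragoucy [10] formulated a hypothesis on the large-volume behavior of matrix elements. They verified it for the $SU(3)$ magnet, but their application to the Hubbard chain assumes it. Finite-size determinant formulas are also known for models with $gl(2|1)$ symmetry [11].

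In this paper we prove that

$$\lim_{L\to\infty}L^{\nu_\sigma}Z_\sigma=A_\sigma ,\qquad \nu_\sigma=1+\varsigma_\sigma>0,\tag{2}$$

with $A_\sigma$ given explicitly by Eq. (23). We use neither conformal invariance nor an expansion in $U$ or $1/U$. As in Ref. [1], "ground state" means the Bethe state with consecutive quantum numbers. Our results are statements about these states. We do not prove that they minimize the energy; see Refs. [12,13] for that question.

Section II introduces the two states and the backflow between them. Section III gives their overlap on a finite ring. Section IV contains the main results, and Sec. V the concluding remarks. The proofs are in Appendices A–D.

## II. THE PSEUDOPARTICLE GROUND STATES

We consider

$$H=-\sum_{x=1}^{L}\sum_\sigma\left(c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm h.c.}\right)+4u\sum_x n_{x\uparrow}n_{x\downarrow},\qquad u=U/4>0 .\tag{3}$$

A state with $N$ electrons and $M$ down spins has charge roots $k_j$ and spin roots $\lambda_a$. Put $y_j=e^{ik_j}$, $s_j=\sin k_j$, and $h(\lambda,\zeta)=(\lambda-\zeta-2iu)/(\lambda-\zeta)$. For positions $x_1\le\dots\le x_N$, with the down spins on electrons $l_1<\dots<l_M$, the wave function is [14]

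$$\psi=\sum_{p\in S_N}{\rm sgn}\,p\prod_j y_{p_j}^{x_j}\sum_{\tau\in S_M}\prod_{a<b}h(\lambda_{\tau_a},\lambda_{\tau_b})\prod_a\prod_{j\ne l_a}\left[\lambda_{\tau_a}-s_{p_j}+iu\,{\rm sgn}(j-l_a)\right].\tag{4}$$

For arbitrary roots it solves the Schrödinger equation on the infinite lattice.

Let $P(x)=\prod_j(x-s_j)$ and $R(x)=\prod_a(x-\lambda_a)$. Each superscript $\pm$ shifts the argument by $\pm iu$. Dots denote derivatives, and primes refer to the final state. The Lieb–Wu equations on the ring are

$$y_j^L=\frac{R^+}{R^-}(s_j),\qquad -\frac{P^+R^{--}}{P^-R^{++}}(\lambda_a)=1 .\tag{5}$$

With $K_l(x)=lu/[\pi(x^2+l^2u^2)]$ and $\theta_l(x)=\int_{-\infty}^xK_l$, the counting functions are

$$\begin{aligned}\xi_c(k)&=\frac{Lk}{2\pi}+\sum_a\theta_1(\sin k-\lambda_a)+\frac{N_\uparrow+1}{2},\\ \xi_s(\lambda)&=\sum_j\theta_1(\lambda-s_j)-\sum_a\theta_2(\lambda-\lambda_a)+\frac{N_\downarrow-N_\uparrow+1}{2}.\end{aligned}\tag{6}$$

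The initial state has $N_\uparrow=N-M$ and $N_\downarrow=M$ both odd, and satisfies $\xi_c(k_j)=j$, $\xi_s(\lambda_a)=a$.

Put $\epsilon=0$ for $\sigma=\uparrow$ and $\epsilon=1$ for $\sigma=\downarrow$. The final state has $N+1$ charge roots and $M+\epsilon$ spin roots. It solves the same equations, with the sums in Eq. (6) taken over its own roots and the constants unchanged. Its momentum is $k_{F\sigma}=\pi(N_\sigma+1)/L$. This prescription includes the half-integer shift of quantum numbers called a topological momenton in Ref. [1].

We parametrize the region $0<m<n<1$ by the Fermi rapidities $0<Q<\pi$ and $0<B<\infty$. The root densities solve

$$\begin{aligned}\rho_c(k)&=\frac1{2\pi}+\cos k\int_{-B}^BK_1(\sin k-\lambda)\rho_s(\lambda)\,d\lambda,\\ \rho_s(\lambda)&=\int_{-Q}^QK_1(\lambda-\sin k)\rho_c(k)\,dk-\int_{-B}^BK_2(\lambda-\zeta)\rho_s(\zeta)\,d\zeta .\end{aligned}\tag{7}$$

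They are unique and positive (Theorem 1 and Lemma 3 of the second paper in Ref. [12]). We let $L\to\infty$ with $N=L\int_{-Q}^Q\rho_c+O(1)$ and $M=L\int_{-B}^B\rho_s+O(1)$.

Put $q=\sin Q$. The backflow is described by two functions $f$ and $g$ on the real line. Let $\hat f$ equal $0$, $f$, $1$ to the left of, on, and to the right of $[-q,q]$. Let $\hat g$ equal $0$, $g$, $\epsilon$ to the left of, on, and to the right of $[-B,B]$. Then $f$ and $g$ are defined by

$$f=K_1*\hat g,\qquad g=K_1*(\hat f-f).\tag{8}$$

The jumps of $\hat f$ and $\hat g$ at the four Fermi points are

$$F_{c+}=1-f(q),\quad F_{c-}=f(-q),\quad F_{s+}=\epsilon-g(B),\quad F_{s-}=g(-B).\tag{9}$$

In Appendix A we show that

$$0<f<1,\qquad |g|<1,\qquad g(B)>0,\tag{10}$$

and that

$$\nu_\sigma\equiv\sum_{\alpha=c,s}\sum_{\iota=\pm}F_{\alpha\iota}^2-1=2\left(F_{c-}^2+F_{s-}^2\right)=1+\varsigma_\sigma ,\tag{11}$$

where $\varsigma_\sigma$ is given by Eqs. (47) and (48) of Ref. [1]. Since $F_{c-}>0$, the exponent is strictly positive.

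We also show there that both states exist for large $L$, and that the measures

$$\mu_c^L=\sum_j\delta_{k'_j}-\sum_j\delta_{k_j},\qquad \mu_s^L=\sum_a\delta_{\lambda'_a}-\sum_a\delta_{\lambda_a}$$

converge as distributions to

$$\mu_c=F_{c-}\delta_{-Q}+\frac{df(\sin k)}{dk}\,dk+F_{c+}\delta_Q,\qquad \mu_s=d\hat g .\tag{12}$$

## III. THE OVERLAP ON A FINITE RING

The finite-size counterparts of $f$ and $g$ are $f_L(x)=\int\theta_1(x-\lambda)\,d\mu_s^L(\lambda)$ and $g_L=\xi_s'-\xi_s$. Note that $\xi_c'(k)-\xi_c(k)=f_L(\sin k)$. We also put $V_L=R'/R$ and $W_L=P'/P$.

The singular dependence on $L$ is carried by two Cauchy products,

$$\mathcal P_c=\frac{\prod_{j<l}|y_j-y_l|^2\prod_{j<l}|y_j'-y_l'|^2}{\prod_{j,l}|y_j-y_l'|^2}\;\frac{\prod_j\pi^{-2}\sin^2\pi f_L(s_j)}{\prod_j\dot\xi_c(k_j)\prod_l\dot\xi_c'(k_l')},\tag{13}$$

$$\mathcal P_s=\frac{\prod_{a<b}(\lambda_a-\lambda_b)^2\prod_{a<b}(\lambda_a'-\lambda_b')^2}{\prod_{a,b}(\lambda_a-\lambda_b')^2}\;\frac{\prod_b\pi^{-2}\sin^2\pi g_L(\lambda_b')}{\prod_a\dot\xi_s(\lambda_a)\prod_b\dot\xi_s'(\lambda_b')}.\tag{14}$$

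The remaining factors involve

$$\mathcal K_L(\zeta_1,\zeta_2)=\left[\int_{\mathbb R-i0}dx-\oint\frac{dx}{1-V_L^+/V_L^-}\right]W_L(x)K_1(x-\zeta_1)K_1(x-\zeta_2),\tag{15}$$

where the closed contour runs counterclockwise around the $s_j$ and no other singularity. They also involve

$$\gamma_b=\frac{\dot V_L(\lambda_b')}{2\pi i}\left[\frac{W_L^+}{V_L^{++}}-\frac{W_L^-}{V_L^{--}}\right](\lambda_b'),\qquad I[\mu]=\iint\ln|\zeta_1-\zeta_2+2iu|\,d\mu\,d\mu ,\tag{16}$$

and the reduced Gaudin determinant

$$\begin{aligned}\mathcal D_L&=\det\left[\delta_{ab}+\mathcal K_{0L}(\lambda_a,\lambda_b)/\dot\xi_s(\lambda_b)\right],\\ \mathcal K_{0L}(\zeta_1,\zeta_2)&=K_2(\zeta_1-\zeta_2)-\sum_j\frac{\cos k_j}{\dot\xi_c(k_j)}K_1(s_j-\zeta_1)K_1(s_j-\zeta_2).\end{aligned}\tag{17}$$

In Appendices B and C we derive

$$Z_\sigma=\frac{L\,\mathcal P_c\,\mathcal P_s\,e^{-I[\mu_s^L]}}{(2\pi)^{1+\epsilon}\,\mathcal D_L\mathcal D_L'}\;{\det}^2\left[\delta_{ab}+\frac{\mathcal K_L(\lambda_a',\lambda_b')+\epsilon}{\gamma_b}\right].\tag{18}$$

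The same formula holds for the excited final states considered below. Its determinants have finite limits as $L\to\infty$, which makes the asymptotic analysis possible.

## IV. THE ELECTRON – QUASIPARTICLE TRANSFORMATION

The limits of $V_L$ and $W_L$ away from the real axis are

$$V(x)=\exp\int\ln(x-\zeta)\,d\hat g(\zeta),\qquad W(x)=\exp\int\ln(x-\zeta)\,d\hat f(\zeta).\tag{19}$$

The function $W$ is positive for $x>q$ and negative for $x<-q$. On $[-B,B]$ we define

$$w(\lambda)=\frac{|V(\lambda+2iu)|}{|V(\lambda+i0)|\,|W(\lambda+iu)|},\qquad \mathcal K(\zeta_1,\zeta_2)=\int_{|x|>q}W(x)K_1(x-\zeta_1)K_1(x-\zeta_2)\,dx .\tag{20}$$

The weight $w$ is integrable by Eq. (10). Let $\mathcal K_0$ be the same kernel with $W$ replaced by $1$. We need the two Fredholm determinants on $[-B,B]$,

$$\Delta_\sigma=\det\left\{1-[\mathcal K(\zeta_1,\zeta_2)+\epsilon]\,w(\zeta_2)\right\},\qquad \Delta_0=\det(1+\mathcal K_0)\ge1 ,\tag{21}$$

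and the logarithmic energies

$$E_c=\iint{}'\ln\left|2\sin\frac{k_1-k_2}{2}\right|d\mu_c\,d\mu_c,\qquad E_s=\iint{}'\ln|\zeta_1-\zeta_2|\,d\mu_s\,d\mu_s .\tag{22}$$

Here the prime omits only the self-interaction of each endpoint atom.

Our main result is proved in Appendix D. *For every $U>0$, $0<Q<\pi$, $0<B<\infty$, and both spin projections, the limit (2) exists and equals*

$$A_\sigma=\frac{e^{E_c+E_s-I[\mu_s]}}{(2\pi)^{2\epsilon}}\left(\frac{\Delta_\sigma}{\Delta_0}\right)^2\prod_{\iota=\pm}\frac{(2\pi)^{F_{s\iota}-F_{c\iota}}\,G^2(1+F_{c\iota})\,G^2(1-F_{s\iota})}{\rho_c(Q)^{F_{c\iota}^2}\,\rho_s(B)^{F_{s\iota}^2}},\tag{23}$$

*where $G$ is the Barnes function. For fixed $U$ and $Q$, the amplitude is positive for all small $B$ and can vanish only at isolated values of $B$.*

In particular, $Z_\sigma=O(L^{-\nu_\sigma})$ throughout the parameter range, so the overlap vanishes at every repulsion. Wherever $\Delta_\sigma\neq0$, the singular rescaling of the electron in Ref. [1] is by the factor $A_\sigma^{-1/2}L^{\nu_\sigma/2}$.

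We next add pseudoparticle–pseudohole processes to the final state. Attach a fixed Young diagram $Y_{\alpha\iota}$ to each Fermi point. Move the $j$th outermost quantum number at that point outward by the length of row $j$. Let $Z_\sigma(Y)$ be the overlap (1) with this state, with the electron at the appropriate momentum.

*If $F_{s-}\neq0$, which always holds for $\sigma=\uparrow$, then*

$$\lim_{L\to\infty}L^{\nu_\sigma}Z_\sigma(Y)=A_\sigma\prod_{\alpha,\iota}\ \prod_{\square\in Y_{\alpha\iota}}\left[\frac{F_{\alpha\iota}+{\rm ct}(\square)}{{\rm hk}(\square)}\right]^2 .\tag{24}$$

Here ${\rm ct}$ is the column index minus the row index, and ${\rm hk}$ is the hook length. These are the ratios of a free-boson vertex operator, known microscopically for the XXZ chain [8]. Equation (24) establishes for these Hubbard states the form assumed in Ref. [10].

It also changes the hierarchy proposed in Eq. (51) of Ref. [1], where each pseudoparticle–pseudohole process costs an extra power of the energy. On the ring all these matrix elements have the same order. For example, the four states in Eqs. (39)–(42) of Ref. [1] have the finite relative weights $(F_{\alpha+}F_{\alpha'-})^2$.

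## V. CONCLUDING REMARKS

The vanishing of the electron–quasiparticle overlap, its exponent, and its amplitude all follow from the Bethe wave functions at finite $U$. The amplitude requires only the linear equations (7) and (8), quadratures, and two Fredholm determinants.

We have not excluded isolated zeros of $\Delta_\sigma$, at which $Z_\sigma$ would decay faster than $L^{-\nu_\sigma}$. Zero magnetization and half filling lie outside our analysis. Passing to the Green function would require uniform control of the sum over all final states, which we have not attempted. The question of the overlap above one dimension, raised in Ref. [1], is not addressed here.

## APPENDIX A: BETHE ROOTS AND BACKFLOW

In this Appendix we prove Eqs. (10)–(12).

**Bounds.** Let $K$ denote convolution with $K_1$, so that $K^2$ is convolution with $K_2$. Let $\Pi_c$ and $\Pi_s$ project on $[-q,q]$ and $[-B,B]$, with $\bar\Pi=1-\Pi$. Put $\chi_c=1_{x>q}$ and $\chi_s=\epsilon1_{x>B}$. Equation (8) reads

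$$f=K(\Pi_sg+\chi_s),\qquad g=K(\chi_c-\bar\Pi_cf).$$

Eliminating $f$ gives an equation on $[-B,B]$ with the operator $1+\mathcal K_0\ge1$. The solution therefore exists and is unique.

Following Ref. [12], we introduce $\mathsf S=K/(1+K^2)$. Its kernel $(4u)^{-1}{\rm sech}(\pi x/2u)$ has mass $1/2$. Rearranging gives

$$\begin{aligned}f&=\mathsf S(\Pi_sK\chi_c+\chi_s)+\mathsf S(K\Pi_c+\bar\Pi_sK\bar\Pi_c)f,\\ g&=\mathsf S(\chi_c-\bar\Pi_cK\chi_s)+\mathsf S(K\bar\Pi_s+\Pi_cK\Pi_s)g .\end{aligned}\tag{A1}$$

Both operators on the right preserve positivity and have supremum norm at most $1/2$. Iterating the first equation gives $f>0$.

In the second equation, $\chi=\chi_c-\bar\Pi_cK\chi_s$ satisfies $|\chi|\le1$ and vanishes on $(-q,q)$. Hence $|g|<1$, and then $f=K\hat g<1$. For $\sigma=\uparrow$ we have $\chi\ge0$, so $g>0$.

For either spin, the even and odd parts of $\chi$ are nonnegative on $x>0$, and the even part is nonzero. Even projections preserve nonnegativity of both parts. So do convolutions with positive even kernels that decrease in $|x|$. Thus $g(B)>0$.

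**The exponent.** Allow $\hat f$ and $\hat g$ to take arbitrary constants $c_\pm$ and $d_\pm$ outside their zones. Let $\mathbf F_\pm=(F_{c\pm},F_{s\pm})$ be the jumps. Direct integration gives

$$\int f\,d\hat f+\int g\,d\hat g=\tfrac12[c^2+d^2]_-^+-\tfrac12\left(|\mathbf F_+|^2-|\mathbf F_-|^2\right).$$

By Eq. (8) and the evenness of the kernels, the same integral equals $[cd-d^2/2]_-^+$. Therefore

$$|\mathbf F_+|^2-|\mathbf F_-|^2=[(c-d)^2+d^2]_-^+ .\tag{A2}$$

The right side is $1$ for both spins, which gives the first equality in Eq. (11).

Polarizing Eq. (A2) on the two solutions and their mirror images gives

$$(\mathbf F_++\mathbf F_-)_\sigma\cdot(\mathbf F_+-\mathbf F_-)_{\sigma'}=\delta_{\sigma\sigma'} .$$

The functions $1-f(x)-f(-x)$ and $\epsilon-g(\lambda)-g(-\lambda)$ solve the dressed-charge equations [2], with sources $(1,-1)$ for $\uparrow$ and $(0,1)$ for $\downarrow$. In the notation of Ref. [1], $\mathbf F_+-\mathbf F_-$ is thus $\xi^1_{\alpha c}-\xi^1_{\alpha s}$ or $\xi^1_{\alpha s}$, respectively. Since $\xi^0$ is the inverse transpose of $\xi^1$, the dual vectors $\mathbf F_++\mathbf F_-$ are $\xi^0_{\alpha c}$ and $\xi^0_{\alpha c}+\xi^0_{\alpha s}$. This completes the proof of Eq. (11).

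**The roots.** Take trial roots defined by $\int_{-Q}^{k_j}\rho_c=j/L$ and $\int_{-B}^{\lambda_a}\rho_s=a/L$. They satisfy the counting equations, divided by $L$, up to $O(1/L)$.

After rescaling by the densities, the Jacobian of these equations is a quadrature approximation to an integral operator. Its Schur complement in the spin sector is $1+\mathcal K_0$, so it is invertible. The Jacobians therefore have uniformly bounded inverses in the supremum norm [15]. The second derivatives are uniformly bounded as well.

The Newton–Kantorovich theorem now gives a locally unique real solution within $O(1/L)$ of the trial roots. This applies to the initial, final, and excited states. In a complex neighborhood of each zone, $\dot\xi_\alpha=L\rho_\alpha+O(1)$, and $f_L$, $g_L$ are bounded.

It follows that $\lambda_a'-\lambda_a=-g_L(\lambda_a)/\dot\xi_s(\lambda_a)+O(L^{-2})$, apart from the finitely many displaced roots of an excited state. For smooth $\varphi$ this gives

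$$\int\varphi\,d\mu_s^L=\epsilon\varphi(B)-\int_{-B}^B\dot\varphi\,g_L+O(1/L).$$

The charge roots obey the analogous relation. For $Q>\pi/2$, the contributions of $k$ and $\pi-k$ cancel on changing variables to $\sin k$.

Hence $f_L$ and $g_L$ satisfy Eq. (8) up to $O(1/L)$. They converge to $f$ and $g$ at that rate in complex neighborhoods of $[-1,1]$ and $[-B,B]$. Equation (12) follows.

## APPENDIX B: OVERLAPS OF BETHE WAVE FUNCTIONS

In this Appendix we evaluate

$$S=\langle\psi'|(c^\dagger_{1\uparrow})^\eta|\psi\rangle,\qquad \eta=0,1 ,$$

for a ket with $(N,M)$ roots and a bra with $(N+\eta,M)$ roots. The bra is continued analytically from real roots. We drop the subscript on $V_L$ and $W_L$ here and in Appendix C. The use of free boundary values and residues follows Korepin [16] and Slavnov [7].

**An extended overlap.** Fix the two permutations in Eq. (4), and let $w_l$ be the ratio of the ket and bra variables $y$ carried by the $l$th summed electron. Let $T_>(w_1,\dots,w_r)$ be the sum of $\prod_l w_l^{x_l}/\prod_xn_x!$ over $1\le x_1\le\dots\le x_r$. Here $n_x$ counts the electrons on site $x$. Define $T_<$ similarly, with $x_1\le\dots\le x_r\le0$.

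These geometric sums are rational functions. Their denominators are $1-\varpi$, with $\varpi$ a product of consecutive $w_l$. They remain bounded when any $\varpi$ tends to $0$ or $\infty$. The sum over the sites $1,\dots,L$ is

$$\sum_{r=0}^NT_>(w_1,\dots,w_r)\,T_<(w_{r+1},\dots,w_N)\,(w_{r+1}\cdots w_N)^L .\tag{B1}$$

To see this, note that sums over adjacent intervals compose by concatenation. The concatenation of the sums over $(-\infty,L]$ and $[L+1,\infty)$ is independent of $L$. It is also multiplied by $\prod w_l$ under translation, so it vanishes for a nonempty word. These two sums are therefore mutually inverse, and Eq. (B1) follows by splitting $[1,\infty)$ at $L$.

We extend $S$ in two ways. First, we replace $y_j^L$ and $y_l'^L$ by free variables $r_j$ and $r_l'$. Second, we insert a block of auxiliary spins between the left and right groups of Eq. (B1). The block has the same inhomogeneities $\vartheta_i$ in the bra and the ket. Put

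$$\mathsf a(\lambda)=\prod_i(\lambda-\vartheta_i-iu),\qquad \mathsf d(\lambda)=\prod_i(\lambda-\vartheta_i+iu).$$

By Eq. (4), a ket down spin receives a factor $\mathsf d$ to the left of the block and $\mathsf a$ to its right. The reverse holds in the bra. Down spins inside the block produce an XXX scalar product $\mathcal S$.

We use the following properties of $\mathcal S$ [16]. It is linear and homogeneous in each pair $(\mathsf a,\mathsf d)$ evaluated at a root. Its rational coefficients are $O(1/z)$ when one or all of the ket roots are shifted by a large $z$. Their only poles between ket and bra roots are simple ones at $\lambda=\lambda'$, where

$$\mathcal S\simeq\frac{\mathsf a(\lambda)\mathsf d(\lambda')-\mathsf d(\lambda)\mathsf a(\lambda')}{2iu(\lambda-\lambda')}\,\hat{\mathcal S}.\tag{B2}$$

In $\hat{\mathcal S}$ this pair is removed, while $\mathsf a(\zeta)\to\mathsf a(\zeta)h(\lambda,\zeta)$ and $\mathsf d(\zeta)\to\mathsf d(\zeta)h(\zeta,\lambda)$.

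The values of $\mathsf a$ and $\mathsf d$ can now be treated as free variables. The physical overlap corresponds to $r=y^L$ and $\mathsf a=\mathsf d=1$.

**Charge poles.** Summing over permutations within either group gives a half-line overlap of Bethe functions with subsets of the roots. The geometric sums allow poles only on hypersurfaces $\prod_Jy=\prod_{J'}y'$, with $|J|=|J'|$.

On the other hand, Green's formula equates the energy difference times such an overlap to the flux through the boundary bond. Expanding Eq. (4) in its outermost electron expresses this flux through half-line overlaps with one electron fewer. The coefficients are Laurent polynomials in $y$ and $y'$. By induction, poles can lie only on hypersurfaces $\sum_J\cos k=\sum_{J'}\cos k'$.

The two families have no common component with $|J|\ge2$. Thus the only charge poles are the simple ones at $y_j=y_l'$.

Such a pole comes from an electron that occupies the innermost place of either group in both states. The two contributions add up to $(1-r_j/r_l')/(1-y_j/y_l')$. The spin of that electron joins the auxiliary block, so $\mathsf a$ and $\mathsf d$ are multiplied by $\lambda-s_j-iu$ and $\lambda-s_j+iu$, respectively.

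**On-shell recursions.** For a twist parameter $\kappa$, substitute

$$\begin{gathered}r_j=\frac{R^+}{R^-}(s_j),\qquad r_l'=\frac{R'^+}{\kappa R'^-}(s_l'),\qquad \mathsf d(\lambda_a)=\mathsf a(\lambda_b')=1,\\ \mathsf a(\lambda_a)=-\frac{P^+R^{--}}{P^-R^{++}}(\lambda_a),\qquad \mathsf d(\lambda_b')=-\frac{P'^-R'^{++}}{\kappa P'^+R'^{--}}(\lambda_b').\end{gathered}\tag{B3}$$

Then $S$ is a rational function of unconstrained roots. At $\kappa=1$ and on solutions of Eq. (5), it is the physical overlap.

Both residue operations preserve the form (B3). Let hats denote removal of the last pair of roots, and put $D=R^-R'^+-\kappa R^+R'^-$. Collecting the factors in Eq. (4) gives

$$S\simeq\frac{D(s_N)}{1-y_N/y'_{N+\eta}}\,\hat S,\tag{B4}$$

$$S\simeq\frac{\kappa^{-1}P^+P'^-\hat R^{--}\hat R'^{++}-P^-P'^+\hat R^{++}\hat R'^{--}}{2iu(\lambda_M-\lambda_M')\,\hat R\hat R'}\,\hat S ,\tag{B5}$$

with the polynomials in Eq. (B5) evaluated at $\lambda_M$.

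**The solution.** Let $\mathcal C$ be the determinant with rows $y_j/(y_l'-y_j)$, preceded for $\eta=1$ by the row $1/y_l'$. We claim that

$$S=\left(\frac\pi u\right)^M\mathcal C\,\prod_{j=1}^ND(s_j)\prod_{a<b}\frac{(\lambda_b'-\lambda_a')^2+4u^2}{(\lambda_b-\lambda_a)(\lambda_b'-\lambda_a')}\;\det\mathcal M,\tag{B6}$$

$$\mathcal M_{ab}=\oint_{\mathsf C}\frac{W(x)K_1(x-\lambda_a)K_1(x-\lambda_b')}{V^+(x)-\kappa V^-(x)}\,dx .\tag{B7}$$

The contour $\mathsf C$ encloses the $s_j$ and the points $\lambda_b'\pm iu$, but no zero of $D$. This matrix is modeled on the $gl(2|1)$ result of Ref. [11]. With $d=\lambda_b'-\lambda_a$, the residues give

$$\begin{aligned}\mathcal M_{ab}={}&2\pi i\sum_j\frac{{\rm res}_{s_j}W}{(V^+-\kappa V^-)(s_j)}K_1(s_j-\lambda_a)K_1(s_j-\lambda_b')\\&+\frac{u}{\pi d}\left[\frac{W^+}{(d+2iu)V^{++}}+\frac{W^-}{\kappa(d-2iu)V^{--}}\right](\lambda_b').\end{aligned}\tag{B8}$$

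The right side of Eq. (B6) obeys Eq. (B4), because a common root cancels from $W$. It also obeys Eq. (B5). Indeed, at $\lambda_M=\lambda_M'$ only $\mathcal M_{MM}$ is singular, the common root cancels from $V$, and $\prod_jD(s_j)$ supplies the factor $P^+P^-$.

We prove Eq. (B6) by induction on $N+M$, starting from $N=M=0$. Take generic roots and $\kappa\ne1$. Shift all ket variables together, $s_j\to s_j+z$ and $\lambda_a\to\lambda_a+z$. The $y_j$ then move on an irreducible algebraic curve with $2^N$ points at infinity. At each such point, $N_\infty$ of the $y_j$ tend to $\infty$ and the other $N_0=N-N_\infty$ tend to $0$.

Deform $\mathsf C$ onto the $2M$ zeros of $D$. This form shows that the right side of Eq. (B6) has no finite poles on the curve other than (B4) and (B5). A possible pole of $\mathcal M$ at $D(s_j)=0$ has rank one and is cancelled by the prefactor. By the induction hypothesis, the difference of the two sides has no finite poles.

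The left side is bounded at infinity. Its ket amplitudes and the values (B3) are independent of $z$, while $T_>$, $T_<$, and the XXX coefficients are bounded. It tends to zero at the point $N_0=N$: through $T_>$ and $T_<$ if $N\ge1$, and through the XXX coefficients if $N=0$.

For the right side, Cauchy's product formula gives

$$\mathcal C=O\left(z^{-N_\infty(N_\infty-1+\eta)-N_0^2}\right),$$

and $\prod_jD(s_j)=O(z^{NM})$. For large $z$, exactly $M$ zeros of $D$ follow the ket roots and $M$ stay near the bra roots. On small circles around them, $W/(V^+-\kappa V^-)$ is $O(z^{N+\eta-M})$ and $O(z^{M-N})$, respectively.

By Andréief's identity, $\det\mathcal M$ is an $M$-fold integral of these weights times $\det K_1(x_l-\lambda_a)\,\det K_1(x_l-\lambda_b')$. Taylor expansion shows that an $\ell\times\ell$ minor of $K_1$ between two clusters at distance $z$ is $O(z^{-\ell(\ell+1)})$.

If $\ell$ integration variables follow the ket, the power of $z$ in $\prod_jD(s_j)\det\mathcal M$ is therefore at most

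$$\begin{aligned}&NM+\ell(N+\eta-M)+(M-\ell)(M-N)-\ell(\ell+1)-(M-\ell)(M-\ell+1)\\&\qquad=2\ell(N-\ell)+\eta\ell-M .\end{aligned}$$

Since $\ell\le M$, and all these numbers are integers,

$$2\ell(N-\ell)+\eta\ell-M\le\tfrac12N(N-1+\eta)\le N_\infty(N_\infty-1+\eta)+N_0^2 .$$

The right side of Eq. (B6) is thus bounded at all points at infinity. It too tends to zero at $N_0=N$, including when $N=0$ and $M\ge1$.

The difference of the two sides is holomorphic on a compact connected curve and has a zero. It vanishes identically, which proves Eq. (B6). In the form (B8), the identity extends to $\kappa=1$.

**Normalization.** Take $\eta=0$, and let $r$ and $\mathsf a/\mathsf d$ be holomorphic functions near the roots. The residues then vanish. The diagonal value of $S$ is a polynomial in the logarithmic derivatives of these functions at the roots.

When these derivatives are large, the twisted Bethe equations have a branch along which every root moves with nonzero velocity as $\kappa\to1$. Linearizing the equations along this branch gives

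$$\frac{y_jD(s_j)}{y_j'-y_j}\to2\pi\dot\xi_c(k_j)R^+(s_j)R^-(s_j),\qquad \mathcal M_{ab}\to\dot\xi_s(\lambda_a)\delta_{ab}+\mathcal K_{0L}(\lambda_a,\lambda_b).$$

Here the $\dot\xi_\alpha$ include those logarithmic derivatives. The resulting identity is polynomial in them, so it holds at their physical values:

$$\|\psi\|^2=\left(\frac\pi u\right)^M\prod_j2\pi\dot\xi_c(k_j)|R^+(s_j)|^2\prod_{a<b}|h(\lambda_a,\lambda_b)|^2\prod_a\dot\xi_s(\lambda_a)\;\mathcal D_L .\tag{B9}$$

This agrees with the norm conjectured by Göhmann and Korepin [17].

## APPENDIX C: ONE-ELECTRON MATRIX ELEMENTS

In this Appendix we deduce Eq. (18). Set $\eta=\kappa=1$, and define a matrix $X$ by

$$\frac{V(x)}{x-\lambda_b'}=\sum_a\frac{X_{ba}}{x-\lambda_a},\qquad |\det X|=\prod_{a<b}\left|\frac{\lambda_a'-\lambda_b'}{\lambda_a-\lambda_b}\right| .$$

Since $2\pi iK_1(x)=(x-iu)^{-1}-(x+iu)^{-1}$,

$$\sum_aX_{ba}K_1(x-\lambda_a)=V^-K_1(x-\lambda_b')-\frac{V^+-V^-}{2\pi i(x-\lambda_b'+iu)} .$$

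The last term contributes to Eq. (B7) an integrand that is $O(x^{-2})$ and has all its poles inside $\mathsf C$. Its integral vanishes. Hence $\mathcal A=X\mathcal M$ has entries

$$\mathcal A_{ab}=-\oint_{\mathsf C}\frac{WK_1(x-\lambda_a')K_1(x-\lambda_b')}{1-V^+/V^-}\,dx=\gamma_b\delta_{ab}+\mathcal K_L(\lambda_a',\lambda_b').\tag{C1}$$

For the second equality, note that $(1-V^+/V^-)^{-1}$ equals $0$ at $\lambda_b'+iu$ and $1$ at $\lambda_b'-iu$. Its derivatives at these points produce $\gamma_b$.

For $\sigma=\downarrow$, the on-shell states have highest spin weight [14]. Therefore

$$\langle\psi'|c^\dagger_{1\downarrow}|\psi\rangle=-\langle\psi'|c^\dagger_{1\uparrow}S^-|\psi\rangle .$$

The state $S^-\psi$ is obtained by adding a ket root $\lambda_0$, dividing by $\lambda_0^{N-1}$, and letting $\lambda_0\to\infty$. The coefficients of the extended overlap are $O(\lambda_0^{N-1})$, and the values (B3) tend to the physical ones. We may thus take this limit in Eq. (B6).

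Put $\omega_b=1/\dot V(\lambda_b')$, so that $\sum_b\omega_b/(x-\lambda_b')=1/V-1$. Let $\mathbf 1$ be the vector of ones. Evaluating Eq. (C1) on $\omega$ by the residue at infinity gives $\mathcal A\omega=(u/\pi)\mathbf 1$. Also $\sum_b\omega_b=-\lambda_0+O(1)$. The matrix determinant lemma then gives

$$\det\mathcal A=-\frac{u}{\pi\lambda_0}\left[\det(\mathcal A+\mathbf 1\mathbf 1^T)+o(1)\right].$$

The matrix $\mathcal A$ is unchanged by rescaling $V$, while $\prod_jD(s_j)$ supplies $|\lambda_0|^N$. For both spins we obtain

$$|\langle\psi'|c^\dagger_{1\sigma}|\psi\rangle|=\left(\frac\pi u\right)^M|\mathcal C|\prod_j|D(s_j)|\prod_{a<b}|h(\lambda_a',\lambda_b')|^2\,\left|\det(\mathcal A+\epsilon\mathbf 1\mathbf 1^T)\right| ,\tag{C2}$$

where all quantities are built from the finite roots.

By translation invariance, $Z_\sigma$ is $L$ times the square of Eq. (C2), divided by the two squared norms (B9). For real roots,

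$$\begin{gathered}|D(s_j)|=2|R^+R'^+\sin\pi f_L|(s_j),\qquad \frac{\prod_j|R'^+(s_j)|}{\prod_l|R'^+(s_l')|}=\prod_b\frac1{|W^+(\lambda_b')|},\\ \gamma_b=(-1)^\epsilon\,\dot V(\lambda_b')\,\frac{\sin\pi g_L(\lambda_b')}{\pi}\left|\frac{W^+}{V^{++}}\right|(\lambda_b').\end{gathered}\tag{C3}$$

Extract $\prod_b\gamma_b$ from the determinant. The factors $|W^+|$ cancel. The factors containing $|\lambda-\lambda'+2iu|$, and their analogues within each state, combine to $(2u)^{-\epsilon}e^{-I[\mu_s^L]}$. This gives Eq. (18).

For large $L$ the two states share no charge root, by Eq. (10). If $\lambda_b'=\lambda_a$, Eq. (18) holds as a limit. One separates the two roots and adjusts the charge roots so that the divided difference of $\mathsf a/\mathsf d$ tends to its physical value, zero. The vanishing factors enter only through $\sin\pi g_L(\lambda_b')/(\lambda_b'-\lambda_a)$, whose modulus then tends to $\pi\dot\xi_s$.

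## APPENDIX D: THE THERMODYNAMIC LIMIT

In this Appendix we prove Eqs. (23) and (24). Our treatment of the Cauchy products follows the method of Refs. [7,8].

**Cauchy products.** Consider one band on $[-b,b]$, with density $\rho$ and the convergence properties found in Appendix A. Let $\xi(t_j)=j$ for $j\le J$. Let $\xi'(t_j')=j$ for $j\le J'=J+\eta$, where $\xi'=\xi+\Phi_L$ and now $\eta\in\{0,\pm1\}$.

Put $\Phi=\lim\Phi_L$, $F_-=\Phi(-b)$, and $F_+=\eta-\Phi(b)$. Assume $|\Phi|<1$ and $F_\pm<1$. Define $\mathcal P$, $\mu^L$, $\mu$, and $E$ as for the spin band. We show that

$$\mathcal P=(2\pi)^{-\eta}e^{E}\prod_\pm\frac{(2\pi)^{F_\pm}G^2(1-F_\pm)}{[L\rho(\pm b)]^{F_\pm^2}}\,[1+o(1)].\tag{D1}$$

In the variable $\xi$, the two sets of roots are $j$ and $j-\Phi_j$, where $\Phi_j=\Phi_L(t_j')$. Let $\beta(t,\tilde t)=[\xi(t)-\xi(\tilde t)]/[L(t-\tilde t)]$, which converges to a smooth positive function. Then, exactly,

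$$\mathcal P=L^{-\eta^2}e^{-\iint\ln\beta\,d\mu^Ld\mu^L}\prod_j\frac{\dot\xi(t_j')}{\dot\xi'(t_j')}\;\mathcal P_0 .\tag{D2}$$

Put $\bar j=J'+1-j$. The reflection formula gives

$$\prod_{l=1}^J(j-\Phi_j-l)=(-1)^{J-j+1}\frac{\sin\pi\Phi_j}{\pi}\,\Gamma(j-\Phi_j)\,\Gamma(\bar j-\eta+\Phi_j),\tag{D3}$$

so that

$$\sqrt{\mathcal P_0}=\frac{G(J+1)}{G(J'+1)}\prod_j\frac{\Gamma(j)\Gamma(\bar j)}{\Gamma(j-\Phi_j)\Gamma(\bar j-\eta+\Phi_j)}\prod_{j<l}\left(1-\frac{\Phi_l-\Phi_j}{l-j}\right).$$

Let $\Psi$ be the digamma function, and put $\Lambda(j,x)=\ln[\Gamma(j)/\Gamma(j-x)]-x\Psi(j)$. Then $\Lambda=-x^2/2j+O(j^{-2})$, with the same remainder bound for the $x$ derivative. The expansion of $G$ gives, for fixed $x$,

$$\sum_{j\le J}\Lambda(j,x)=\ln G(1-x)-\tfrac12x^2\ln J+\tfrac12x(\ln2\pi-1)+o(1).$$

Each quotient $(\Phi_l-\Phi_j)/(l-j)$ is $O(1/L)$. The logarithm of the last product can therefore be cut at second order, with error $O(1/L)$. Its linear term is exactly $-\sum_j\Phi_j[\Psi(j)-\Psi(\bar j)]$. It cancels the digamma terms from the Gamma functions, except for $\eta\sum_j\Psi(j)$. By Stirling's formula,

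$$\ln\frac{G(J+1)}{G(J'+1)}+\eta\sum_{j\le J'}\Psi(j)=\tfrac12\eta^2\ln J-\tfrac12\eta(\ln2\pi-1)+o(1).$$

The remaining sums are Riemann sums in $v=j/J$. We obtain

$$\ln\mathcal P_0=\sum_\pm\left[2\ln G(1-F_\pm)-F_\pm^2\ln J\right]+\eta^2\ln J+(F_++F_--\eta)(\ln2\pi-1)+E_v+o(1),$$

where

$$E_v=-\int_0^1\left[\frac{\Phi^2-F_-^2}{v}+\frac{(\eta-\Phi)^2-F_+^2}{1-v}\right]dv-\frac12\iint\left[\frac{\Phi(v_1)-\Phi(v_2)}{v_1-v_2}\right]^2dv_1dv_2 .$$

Integration by parts shows that $E_v=\iint'\ln|v_1-v_2|\,d\mu\,d\mu$. Returning to the variable $t$ gives

$$E_v-\iint\ln\beta\,d\mu\,d\mu=E+\eta^2\ln\frac LJ-\sum_\pm F_\pm^2\ln\frac{L\rho(\pm b)}{J}+o(1).$$

Finally, the product over $j$ in Eq. (D2) tends to $e^{F_++F_--\eta}$. These relations prove Eq. (D1).

For $\mathcal P_s$ we take $\Phi=g$ and $\eta=\epsilon$. For $\mathcal P_c$ we exchange the two states, so that $\Phi=-f$, $\eta=-1$, and $F_\pm=-F_{c\pm}$. Equation (10) ensures the assumptions in both cases. Since $Q<\pi$, the ratio $|y-y'|/|k-k'|$ is smooth and positive, and it converts $E$ into $E_c$.

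**The determinants.** Riemann sums give $\mathcal K_{0L}\to\mathcal K_0$ and $\mathcal D_L,\mathcal D_L'\to\Delta_0$. Equation (12) gives $I[\mu_s^L]\to I[\mu_s]$.

In Eq. (15) we have $V_L^+/V_L^-=e^{-2\pi if_L}$. Since $0<f<1$, the denominator has no zeros near $[-1,1]$. We can fix the closed contour around this interval, move the line slightly downward, and take the limit under both integrals.

On the cut, Eq. (19) gives $W(x+i0)=e^{-2\pi if(x)}W(x-i0)$. The endpoint exponents $F_{c\pm}$ are positive. The closed contour therefore shrinks to $\int_{-q}^qW(x-i0)K_1K_1\,dx$, which removes that segment from the line integral. Hence $\mathcal K_L\to\mathcal K$ uniformly near $[-B,B]^2$.

For the weights we use Eq. (D3) with $\Phi=g$:

$$(-1)^\epsilon\dot V_L(\lambda_j')\frac{\sin\pi\Phi_j}{\pi}=-\frac{\dot\xi_s(\lambda_j')}{L^\epsilon}\,e^{-\int\ln\beta(\lambda_j',\cdot)\,d\mu_s^L}\,\frac{\Gamma(j)\Gamma(\bar j)}{\Gamma(j-\Phi_j)\Gamma(\bar j-\epsilon+\Phi_j)}\prod_{l\ne j}\left(1-\frac{\Phi_j-\Phi_l}{j-l}\right).$$

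In the interior of the band, this is $-L\rho_s|V(\lambda_j'+i0)|\,[1+o(1)]$. Uniformly in $j$, its modulus is comparable to $L(j/L)^{F_{s-}}(\bar j/L)^{F_{s+}}$.

Since $F_{s\pm}<1$, Eq. (C3) shows that $\sum_b\delta_{\lambda_b'}/\gamma_b$ has bounded total variation and converges weakly to $-w(\lambda)\,d\lambda$. Each term of the Fredholm expansion converges, and Hadamard's inequality dominates the series. The last determinant in Eq. (18) thus tends to $\Delta_\sigma$. Together with Eq. (D1), this proves Eq. (23).

**Excited states.** Compare the excited roots with the consecutive roots of the same counting function, to which Eq. (D1) applies. The limits of the smooth factors are unchanged.

Displace the roots at the right end according to a diagram $Y$. By the Weyl dimension formula, their Vandermonde determinant is multiplied by $\prod_\square(J'+{\rm ct})/{\rm hk}$. Moving a root one step multiplies its inverse product (D3) by $(F_++{\rm ct})/(J+F_++{\rm ct})$. The slow variation of $\Phi_j$ changes these ratios by $1+O(L^{-1}\ln L)$. The left end is treated identically. This gives the factor in Eq. (24).

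The numbers $F_{s\pm}$ are nonintegers under the stated assumption. Each displaced spin root thus has $1/\gamma_b=O(L^{F_{s\pm}-1})\to0$. The other weights change by factors $1+O(1/\min(j,\bar j))$. The determinant still tends to $\Delta_\sigma$, which proves Eq. (24).

**Nonvanishing.** All factors in Eq. (23) other than $\Delta_\sigma^2$ are positive. Rescale $[-B,B]$ to a fixed interval. The solution of Eq. (8) is analytic in $B$. So are the kernel and the weight, with locally uniform integrable bounds at the endpoints. Thus $\Delta_\sigma$ is real-analytic for $B>0$, and it suffices to examine $B\to0$.

For $\sigma=\uparrow$, on $[-B,B]$ we have $g\to\int_q^\infty K_1\in(0,1/2)$. Then $\int w=O(B)$, and $\Delta_\uparrow\to1$.

For $\sigma=\downarrow$, the limiting $g$ is odd, so $g=O(B)$ on $[-B,B]$. The limiting $W$ is also odd, so $\mathcal K\to0$ on $[-B,B]^2$. The weight is comparable to $(B-\lambda)^{g-1}(B+\lambda)^{-g}$. Hence $\int w\to\infty$, while $\int(B-\lambda)w=O(B)$.

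Replacing $\mathcal K(\zeta_1,\zeta_2)$ by $\mathcal K(\zeta_1,B)$ therefore changes the operator by $O(B)$ in the supremum norm and leaves an operator of rank one. It follows that $\Delta_\downarrow=-[1+o(1)]\int w$.

In both cases $\Delta_\sigma\neq0$ for small $B$, so its zeros are isolated.
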